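\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sep}{sep}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\begin{document}

\title[Sharp thresholds for thick compact sets]{Sharp thresholds for intersections and patterns of thick compact sets in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the theorem of Falconer and Yavicoli on intersections of thick compact sets in $\R^d$, and show that the new bound is asymptotically optimal. The number of sets of thickness $\tau$ that are forced to intersect is $(1+o(1))\tau^d/(e\kappa_d\log\tau)$, where $\kappa_d$ is a packing constant and $\kappa_1=1/\log4$. Below this threshold we find the least codimension of the intersection to first order. The same threshold governs the patterns that a thick set must contain at every small scale. For arithmetic progressions in $\R$ whose common difference is free, the logarithm disappears. In particular, the longest progression in the middle-$\eps$ Cantor set has length of order $1/\eps$, which answers a question of Broderick, Fishman and Simmons.
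\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For sets $C_1,\dots,C_n\subset\R^d$ in general position one expects codimensions to add:
\begin{equation}\label{add}
d-\dim_H(C_1\cap\dots\cap C_n)=\sum_i(d-\dim_HC_i).
\end{equation}
For specific sets, dimension alone does not even guarantee a common point. Thickness does. Newhouse's gap lemma \cite{N} treats two subsets of the line, and Hunt, Kan and Yorke \cite{HKY} determined when such an intersection contains a thick set. We ask how many thick sets must meet, and how far \eqref{add} can fail for them.

Let $C\subset\R^d$ be compact. Write $E$ for the unbounded component of $\R^d\setminus C$ (the union of the two unbounded components if $d=1$). We call the bounded components \emph{gaps}. The following is the definition of Falconer and Yavicoli \cite{FY}, in a form that does not order the gaps. For $d=1$ it is Newhouse's.

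\begin{definition}
The \emph{thickness} $\tau(C)$ is the largest $\tau$ such that, for all gaps $G$ and $G'\ne G$,
\[\dist(G,G')\ge\tau\min\{\diam G,\diam G'\}\quad\text{and}\quad\dist(G,E)\ge\tau\diam G.\]
If there are no gaps, $\tau(C)$ is $\infty$ when $C$ has interior and $0$ otherwise.
\end{definition}

Suppose that $C_i$ has thickness $\tau_i$ and that a ball $B$ misses every $E_i$. Let $\beta=\min\{\frac14,\diam B/\sup_i\diam C_i\}$, assumed positive. The main result of \cite{FY}, Theorem 6 there, says that for $0<c<d$
\begin{equation}\label{FY}
\sum_i\tau_i^{-c}\le\frac{\beta^c(1-\beta^{d-c})}{K_2}\ \Longrightarrow\
\dim_H\Big(B\cap\bigcap_iC_i\Big)\ge d-K_1\frac{(\sum_i\tau_i^{-c})^{d/c}}{\beta^d|\log\beta|},
\end{equation}
where
\[K_1=\frac{2d(24\sqrt d)^d\log(16\sqrt d)}{1-2^{-d}},\qquad K_2=\Big(\frac{(24\sqrt d)^d(1+2\cdot4^d)}{1-2^{-d}}\Big)^2.\]
It builds on \cite{BFS,Y1}, and there are analogues for other notions of thickness and for self-affine sets \cite{Y3,HMS,H}. When all the thicknesses equal $\tau$, it allows a small multiple of $\tau^d/\log\tau$ sets, whereas \eqref{add} suggests order $\tau^d$. To our knowledge, it was not known which order is correct.

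Our results involve one constant. Let $v_d$ be the volume of a ball of diameter $1$.

\begin{definition}\label{defk}
A \emph{separated system} is a family of points $x_j\in\R^d$ and radii $r_j>0$ with $|x_j-x_k|\ge\min\{r_j,r_k\}$ for $j\neq k$. For an integer $b\ge2$, let $M(b)$ be the supremum of $\sum_jr_j^d$ over separated systems with $x_j\in[0,1]^d$ and $r_j\in(1/b,1]$. Put
\[\kappa_d:=v_d\lim_{b\to\infty}\frac{M(b)}{\log b}.\]
\end{definition}

In Section \ref{secK} we show that the limit exists, that $0<\kappa_d\le d$, and that $\kappa_1=1/\log4$. We can now state the main theorem.

\begin{theorem}[Intersection of thick sets]\label{main}
Let $(C_i)_i$ be countably many compact sets in $\R^d$ with $\tau(C_i)\ge\tau_i>0$, let $B$ be a closed ball, and let $0<c<d$. Let $g_i$ be the largest diameter of a gap of $C_i$ that meets $B$, or $0$ if there is none. Assume that
\begin{enumerate}[(i)]
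\item $B\cap E_i=\emptyset$ for every $i$;
\item $\sum_i(g_i/\diam B)^c<(16\sqrt d)^{-d}$.
\end{enumerate}
Then $\mathcal H^c(B\cap\bigcap_iC_i)>0$, so that $\dim_H(B\cap\bigcap_iC_i)\ge c$, in each of the following cases:
\begin{enumerate}[(a)]
\item $\sum_i\tau_i^{-c}\le(48\sqrt d)^{-d}(2^{d-c}-1)$;
\item $\kappa_d\sum_i\tau_i^{-c}\le(1-\eps)(d-c)$ and $d-c\le\lambda_0$, where $0<\eps<1$ and $\lambda_0>0$ depends only on $d$ and $\eps$.
\end{enumerate}
\end{theorem}

Case (a) already implies \eqref{FY}; see Observation \ref{implies}. The diameters of the $C_i$ play no role, and the size of $B$ enters only through (ii). Case (b) is asymptotically optimal, both as a condition for intersection and as a dimension bound. To state this, call $C_1,\dots,C_n$ \emph{$\tau$-admissible} for $B$ if they have thickness at least $\tau$, satisfy (i), and have no gap of diameter greater than $\diam B/\tau$. Let $\Delta_d(n,\tau)$ be the infimum of $\dim_H(B\cap\bigcap_iC_i)$ over such families.

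\begin{theorem}[Sharpness]\label{sharp}
Let $\tau\to\infty$, and let $n=n(\tau)\ge1$ satisfy $\kappa_dn\tau^{-d}\log\tau\to\theta\in[0,\infty)$.
\begin{enumerate}[(a)]
\item If $\theta<1/e$ and $w$ is the least solution of $w=\theta e^w$, then
\[\Delta_d(n,\tau)=d-(e^w+o(1))\,\kappa_dn\tau^{-d}.\]
\item If $\theta>1/e$, then for large $\tau$ there are $n$ $\tau$-admissible sets with empty intersection.
\end{enumerate}
The examples in both parts can have arbitrarily small gaps.
\end{theorem}

Thus in the worst case codimensions add, to first order, when $n=o(\tau^d/\log\tau)$. After that they exceed the sum by a factor $e^w$ between $1$ and $e$, until the intersection vanishes abruptly. For $n=d=1$ the formula agrees to first order with the classical bound $\dim_HC\ge\log2/\log(2+1/\tau)$ of \cite[p.~77]{PT}.

Intersections of translates detect patterns. Let $N_d(\tau)$ be the largest $n$ with the following property: if $\tau(C)\ge\tau$ and $A\subset\R^d$ has at most $n$ points, then $C$ contains a translate of $tA$ for every sufficiently small $t>0$.

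\begin{theorem}[Patterns at every small scale]\label{patterns}
As $\tau\to\infty$,
\[N_d(\tau)\sim\frac{\tau^d}{e\kappa_d\log\tau}.\qquad\text{In particular,}\quad N_1(\tau)\sim\frac{\log4}{e}\,\frac{\tau}{\log\tau}.\]
\end{theorem}

For $d=1$ the constant is about $0.51$. The one in \cite[Theorem 7]{FY} is below $10^{-6}$.

One may instead ask for a copy at just one scale. The middle-$\eps$ Cantor set $M_\eps$ has thickness $(1-\eps)/2\eps$. Broderick, Fishman and Simmons asked for the length $L_{AP}(M_\eps)$ of its longest arithmetic progression, and proved \cite[Theorem 2.1]{BFS} that for small $\eps$
\begin{equation}\label{BFSb}
\frac{1/\eps}{\log(1/\eps)}\lesssim L_{AP}(M_\eps)\le\frac1\eps+1.
\end{equation}
The lower bound for integer $1/\eps$ is due to Chaika \cite{Ch}, and Yavicoli \cite{Y1} extended it to all thick sets. The true order is listed as an open problem in \cite{Y2}, and \eqref{BFSb} is still the estimate quoted in \cite{STY}. We show that the upper bound has the right order. Write $\sep A$ for the least distance between two points of $A$.

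\begin{theorem}[Arithmetic progressions]\label{AP}
There is an absolute constant $\delta_0>0$ such that every compact $C\subset\R$ of thickness $\tau>0$ contains a homothetic copy of every finite set $A$ with $\diam A\le\delta_0\tau\sep A$. In particular, $C$ contains an arithmetic progression with at least $\delta_0\tau$ terms, and $L_{AP}(M_\eps)\asymp1/\eps$.
\end{theorem}

The proof of Theorem \ref{patterns} produces thick sets in which progressions with $O(\tau/\log\tau)$ terms miss a sequence of common differences tending to $0$. So the freedom to choose the difference is essential in Theorem \ref{AP}.

Some questions are not settled here. We prove sharpness for equal thicknesses only, and we do not evaluate $\kappa_d$ for $d\ge2$. We also do not know whether the hypothesis on $A$ in Theorem \ref{AP} can be weakened to $\#A\le\delta_0\tau$.

\section{A packing constant}\label{secK}

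Comparing volumes shows that
\begin{equation}\label{count}
\text{a $t$-separated subset of $[0,1]^d$ has at most $(1+1/t)^d/v_d$ points.}
\end{equation}

\begin{lemma}\label{kappa}
The limit in Definition \ref{defk} exists and equals $\inf_bM(b)/\log b$. Moreover $v_d(1-2^{-d})/\log2\le\kappa_d\le d$, and $\kappa_1=1/\log4$.
\end{lemma}

\begin{proof}
Treating the points with $r_j\le1/b$ separately in each of $b^d$ subcubes gives $M(bb')\le M(b)+M(b')$. As $M$ is non-decreasing, the first claim follows.

For the lower bound, give radius $2^{-k}$ to each point of $2^{-k}\Z^d\setminus2^{1-k}\Z^d$ in $[0,1)^d$. Each $k\ge1$ contributes $1-2^{-d}$. For the upper bound, apply \eqref{count} to $\sum_jr_j^d=\int_0^1d\,t^{d-1}\#\{j:r_j>t\}\,dt$, which gives $v_dM(b)\le d\log b+O(1)$.

Now let $d=1$. Regard $[0,1]$ as part of a circle of length $2$, and insert the points in order of non-increasing radius. Let $\Sigma$ be the sum of $-p\log p$ over the lengths $p$ of the arcs that they determine. After the first point $\Sigma=-\log4$. Each later point $x_j$ splits an arc into lengths $p,q\ge r_j$. By concavity of the binary entropy function, this increases $\Sigma$ by at least $\min\{p,q\}\log4\ge r_j\log4$. At the end one arc has length at least $1$, and the others are longer than $1/b$ and have total length at most $1$, so $\Sigma\le\log b$. Hence $M(b)\le2+\log b/\log4$.
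\end{proof}

The same constant $1/\log4$ occurs in the work of de Bruijn and Erd\H os \cite{BE} on sequences of points on a circle.

\section{A lower bound for the dimension of intersections}

Fix a closed cube $Q_0\subset\R^d$ and an integer $b\ge2$. In this section a \emph{cube} is a closed $b$-adic subcube of $Q_0$, and $\ell(Q)$ is its side. The next lemma is a version, on a tree, of the usual greedy strategy in the potential game \cite{BFS}. Closely related arguments appear in \cite{PS,BV,BHNS}. What matters for us is that it loses no constant.

\begin{lemma}\label{tree}
Let $0<c<d$. Let $\A_*$ be a family of cubes, and for each cube $Q$ let $\A(Q)$ be a family of cubes properly contained in $Q$. Suppose that
\[\sum_{F\in\A_*}\ell(F)^c<\ell(Q_0)^c,\qquad\sum_{F\in\A(Q)}\ell(F)^c\le(b^{d-c}-1)\ell(Q)^c\quad\text{for all }Q.\]
Call a sequence $Q_0\supset Q_1\supset\cdots$, with $Q_k$ of level $k$, \emph{free} if none of its terms lies in $\A_*\cup\bigcup_k\A(Q_k)$. Then the set $X$ of limit points of free sequences has $\mathcal H^c(X)>0$.
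\end{lemma}

\begin{proof}
Let $\Phi(Q)$ be the sum of $\ell(F)^c$ over the cubes $F\subseteq Q$ that lie in $\A_*$ or in $\A(Q')$ for some $Q'\supsetneq Q$. Then $\Phi(Q_0)<\ell(Q_0)^c$. If $\Phi(Q)<\ell(Q)^c$, then $Q$ is not itself such an $F$, and the sum of $\Phi$ over the $b^d$ children of $Q$ is less than $b^{d-c}\ell(Q)^c$. So some child $Q'$ has $\Phi(Q')<\ell(Q')^c$. Thus a free sequence exists.

Suppose that $\mathcal H^c(X)=0$. Cover $X$ by sets $U_j$ of positive diameter with $\sum_j(\diam U_j)^c$ very small. For each $j$, add to $\A_*$ the at most $2^d$ cubes that meet $U_j$ and have side in $(\diam U_j,b\diam U_j]$. The hypotheses still hold. A free sequence for the enlarged families gives a point of $X$ in no $U_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q_0$ be inscribed in $B$, so that $\ell(Q_0)=\diam B/\sqrt d$. We choose $b$ and $\eta\in(0,\frac12]$ below. In both cases $\tau_i\ge1$, provided that $\lambda_0\le\kappa_d$.

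Let $G$ be a gap of $C_i$ that meets $Q_0$, and let $g=\diam G$; by (ii), $g<\diam B$. Let $\mathcal F(G)$ consist of the cubes that meet $G$ and have side in $(\eta g/(b\sqrt d),\eta g/\sqrt d\,]$. Their union has diameter at most $(1+2\eta)g$, so the isodiametric inequality gives
\begin{equation}\label{cost}
\sum_{F\in\mathcal F(G)}\ell(F)^c\le v_dHg^c,\qquad H:=(1+2\eta)^d(b\sqrt d/\eta)^{d-c}.
\end{equation}
Put $r_G=\tau_ig$. If $r_G>\ell(Q_0)$, put all of $\mathcal F(G)$ in $\A_*$. Otherwise put each $F\in\mathcal F(G)$ in $\A(Q)$, where $Q\supsetneq F$ is the ancestor with $\ell(Q)/b<r_G\le\ell(Q)$. The limit of a free sequence lies in no gap, so by (i) it lies in $B\cap\bigcap_iC_i$. It remains to check the hypotheses of Lemma \ref{tree}.

Fix $i$ and $Q$, and choose a point of $G\cap Q$ for each gap $G$ of $C_i$ that contributes to $\A(Q)$. With the radii $r_G$, these points form a separated system. Hence $\sum_Gr_G^c\le b^{d-c}M(b)\ell(Q)^c$. By \eqref{cost}, the condition on $\A(Q)$ holds if
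\begin{equation}\label{c1}
b^{d-c}Hv_dM(b)\sum_i\tau_i^{-c}\le b^{d-c}-1.
\end{equation}
By \eqref{count}, at most $2^d/v_d$ gaps of each $C_i$ contribute to $\A_*$. So by (ii), the condition on $\A_*$ holds if
\begin{equation}\label{c2}
2^dH(\sqrt d)^c\le(16\sqrt d)^d.
\end{equation}

In case (a) take $b=2$ and $\eta=\frac12$. Then $H=2^d(4\sqrt d)^{d-c}$ and $v_dM(2)\le3^d$, which give \eqref{c1} and \eqref{c2}.

In case (b) choose $b$ and $\eta$ so that $(1+2\eta)^d\le\frac32$ and $(1+2\eta)^dv_dM(b)\le(1+\frac\eps2)\kappa_d\log b$. Then choose $\lambda_0\le\kappa_d$ so that $(b^2\sqrt d/\eta)^{\lambda_0}\le1+\frac\eps3$. Now $H\le2$, which gives \eqref{c2}. The left side of \eqref{c1} is at most $(1+\eps)(1-\eps)(d-c)\log b\le b^{d-c}-1$.
\end{proof}

\begin{observation}\label{implies}
Theorem \ref{main}(a) implies \eqref{FY}.
\end{observation}

\begin{proof}
Put $\alpha=\beta^{-1}(\sum_i\tau_i^{-c})^{1/c}$ and $\lambda=K_1\alpha^d/|\log\beta|$. The hypothesis of \eqref{FY} gives $\alpha^d\le\alpha^c\le K_2^{-1}\min\{1,(d-c)|\log\beta|\}$. Hence $c':=d-\lambda\ge c$ and $\lambda|\log(\alpha\beta)|\le K_1(1+\log K_2)/K_2<\log2$. It follows that
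\[\sum_i\tau_i^{-c'}\le(\alpha\beta)^{c'}\le2(\alpha\beta)^d=\frac{2\lambda\beta^d|\log\beta|}{K_1}\le\frac\lambda2(96\sqrt d)^{-d},\]
so (a) holds for $c'$. Since $g_i\le\diam C_i/\tau_i$, the sum in (ii) is at most $\alpha^{c'}\le1/K_2$.
\end{proof}

\section{Sharpness of the bound}\label{secS}

We prove Theorem \ref{sharp}. Throughout this section $\tau\to\infty$, and
\[\Lambda=\log\tau,\qquad L=\lceil\Lambda^3\rceil,\qquad\tau'=(1+1/\Lambda)\tau,\qquad\lambda_*=\kappa_dn\tau^{-d}.\]

The lower bound in (a) follows from Theorem \ref{main}(b). Take $c=d-u\lambda_*$ with $u$ slightly greater than $e^w$. Since $w<1$, we have $e^{u\theta}<u$. Also $\kappa_dn\tau^{-c}=(e^{u\theta}+o(1))\lambda_*$, and the sum in (ii) is at most $n\tau^{-c}=o(1)$.

We turn to the examples. Call a family of open balls \emph{sparse} if $\dist(G,G')>\tau\min\{\diam G,\diam G'\}$ for distinct members. Say that it is \emph{sparse in} a cube or ball $D$ if also $\dist(G,\R^d\setminus D)>\tau\diam G$ for all members. Removing such a family from $\overline D$ leaves a set of thickness at least $\tau$.

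Suppose that $b$ is an integer with $\log L=o(\log b)$. Take a nearly extremal system for $M(\lfloor b/L\rfloor)$ and discard the points with $r_j>1/L$, which costs at most $M(L)=O(\log L)$. We obtain a separated system with
\begin{equation}\label{model}
x_j\in[0,1]^d,\qquad L/b<r_j\le1/L,\qquad v_d\sum_jr_j^d\ge(1-o(1))\kappa_d\log b.
\end{equation}
It stays separated when repeated along $P\Z^d$, for any $P\ge1+1/L$.

\subsection*{From finite configurations to dimension}

\begin{lemma}\label{iterate}
Take $n$ finite families of balls, each sparse in $U=(0,1)^d$. Suppose that the balls have diameters at least $s$ and volumes summing to at most $\tau$, and that they leave volume $V$ of $U$ uncovered. There is $K=K(d)$ such that, if $0<\lambda\le\frac12$ and
\begin{equation}\label{itcond}
(s\tau^{-3d})^{-\lambda}\big(V+K\tau^{1-3d}\big)<1,
\end{equation}
then $\Delta_d(n,\tau)\le d-\lambda$, and this is witnessed by sets with arbitrarily small gaps.
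\end{lemma}

\begin{proof}
Let $\Omega$ be $U$ with the closures of the balls removed. Let $Q_1,Q_2,\dots$ be the maximal closed dyadic cubes in $\Omega$, and put $\rho=s\tau^{-3d}$. The cubes of side at least $\rho$ contribute at most $\rho^{-\lambda}V$ to $\sum_j\ell(Q_j)^{d-\lambda}$. Those of side $\ell<\rho$ lie within $2\sqrt d\,\ell$ of $\partial\Omega$, so their total volume is $O(\ell(1+\sum_G(\diam G)^{d-1}))=O(\ell\tau/s)$. Summing over dyadic $\ell$ and using \eqref{itcond} gives $\sum_j\ell(Q_j)^{d-\lambda}<1$.

Put a scaled copy of the whole configuration in each $Q_j$, and repeat indefinitely. Each family remains sparse, since for two balls from different copies, the cube of one of the copies has interior disjoint from the other ball. An uncovered point lies in a cube of every generation, or on one of countably many spheres and faces. So the uncovered set has dimension at most $d-\lambda$. Finally, tile a cube $D\supset B$ by small copies of this construction, and let $C_i$ be $D$ with the $i$th family removed.
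\end{proof}

\subsection*{The case $\theta=0$}
Choose $b$ with $\Lambda=o(\log b)$, $\log b\le\Lambda^2$ and $\lambda_*\log b\to0$. In \eqref{model}, discard $x_k$ if $r_j\ge r_k$ and $|x_j-x_k|<2\Lambda r_j/\tau$ for some $j\ne k$. By rescaling, the points discarded because of $x_j$ have $\sum r_k^d=O((\Lambda r_j/\tau)^d\log b)$, so \eqref{model} still holds.

Centre a ball of diameter $r_j/\tau'$ at each remaining $x_j$, and repeat with period $1+1/L$. This family is sparse, because for $r_j\ge r_k$ the two balls are at distance at least $(1-\frac1{2\Lambda})r_k>\tau r_k/\tau'$. Take $n$ independent random translates of it, uniform modulo the period, and keep the balls with $\dist(G,\R^d\setminus U)>\tau\diam G$.

A point of $U$ at distance more than $2/L$ from $\partial U$ is covered by each family with probability at least $(1-o(1))\kappa_d\tau^{-d}\log b$. So for some choice of translates, $V\le1-(1-o(1))\lambda_*\log b$. The balls have total volume $O(\lambda_*\log b)$. With $s=1/(b\tau)$, condition \eqref{itcond} holds for $\lambda=(1-\eps)\lambda_*$, for any fixed $\eps\in(0,1)$ and large $\tau$. This proves (a) for $\theta=0$.

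\subsection*{The case $\theta>0$}
A gap of diameter $s$ can be moved by $o(\tau s)$ without spoiling thickness. We use this to move new gaps onto the part of space that is still uncovered, which gains a factor accumulated over about $\log\tau$ scales. Put
\[b=\lfloor e^{\sqrt\Lambda}\rfloor,\qquad T=\lfloor\Lambda/\log b\rfloor-1,\qquad k_0=T+3,\qquad\ell_k=b^{-k}.\]
Then $b^{T+1}\le\tau<b^{T+2}$, $T\log b\sim\Lambda$ and $\tau\ell_{k_0}\le1/b$. Fix $0<\theta'<\theta$. Let $\mu_k=0$ for $k<k_0$, and
\begin{equation}\label{mu}
\mu_k=\min\Big\{\frac{\theta'}Te^{\mu_{k-T}+\dots+\mu_{k-1}},\ d\log b+1\Big\}\qquad(k\ge k_0).
\end{equation}
We work with closed $b$-adic cubes in the torus $\R^d/\Z^d$. We start with $n$ empty families, and declare all cubes of level at most $k_0$ \emph{live}.

\begin{proposition}\label{steps}
For large $\tau$ the following step can be performed for $k=k_0,k_0+1,\dots,\lfloor\Lambda^2\rfloor$ in turn. Balls with diameters in $(L\ell_{k+1},\ell_k/L]$ are added to the families, which remain sparse. Each live cube $Q$ of level $k$ receives balls that lie within $O(\ell_k/L)$ of $Q$ and have total volume at most $(2\mu_k+L^{-d})\ell_k^d$. At most $b^de^{-\mu_k}$ children of $Q$ are not contained in one of these balls; they are declared live.
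\end{proposition}

\begin{proof}
Call the cubes of level $k-T$ \emph{cells}. Their side is at most $\tau\ell_k/b$. Say that a family is \emph{blocked} at a cell $R$ if one of its earlier balls comes within $2\tau\ell_k/L$ of $R$. A cube of level $j<k$ received $O(\Lambda(b/L)^d)$ balls, and only $O(1+(\tau b^{j-k}/L)^d)$ such cubes are close enough to $R$ to matter. Since $n\asymp\tau^d/\Lambda$, the number of families blocked at $R$ is
\[O(\Lambda^3b^d+\Lambda\tau^dL^{-2d})=o(n).\]

\emph{Supplying the cells.} Scale the system \eqref{model} by $\tau'\ell_k$. Repeat it with the least period $P\ge(1+1/L)\tau'\ell_k$ for which $1/P$ is an integer; then $P\sim\tau\ell_k$. Give each family an independent uniform translate of this periodic system. If a copy of $x_j$ falls in a cell $R$ at which the family is not blocked, the family offers $R$ a ball of diameter $r_j\ell_k$.

At most one point of a system falls in $R$. So the volumes offered to $R$ by the different families are independent and lie in $[0,\ell_k^d]$. Their sum has mean at least
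\[(1-o(1))\,n\kappa_d\tau^{-d}\log b\,\vol R=(1-o(1))\frac\theta T\vol R\ge\tau^{1/2}\ell_k^d.\]
By Chernoff's inequality, the sum falls below $1-1/\Lambda$ times its mean with probability at most $\exp(-\tau^{1/2}/2\Lambda^2)$. There are at most $e^{d\Lambda^3}$ cells. Hence we can fix the translates so that every cell is offered volume at least $(1-o(1))\theta T^{-1}\vol R$.

\emph{Distributing the balls.} The live cubes of level $k$ fill at most a proportion $e^{-(\mu_{k-T}+\dots+\mu_{k-1})}$ of $R$. Each ball has volume at most $L^{-d}\ell_k^d$, and $L^{-d}=o(1/T)$. By \eqref{mu} and $\theta'<\theta$, we can therefore give each live cube $Q\subset R$ of level $k$ its own share of the balls, of total volume between $(1+1/\Lambda)\mu_k\ell_k^d$ and $((1+1/\Lambda)\mu_k+L^{-d})\ell_k^d$. Unused balls are discarded.

Place the centres of these balls independently and uniformly in the cube of side $(1+1/L)\ell_k$ concentric with $Q$. A ball $G$ contains a given child of $Q$ with probability at least $(1-O(1/L))\vol G/\ell_k^d$. So each child is contained in no ball with probability at most $e^{-\mu_k}$, and some placement leaves at most $b^de^{-\mu_k}$ children live.

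\emph{Sparseness.} Consider two new balls of one family, and let $s>L\ell_k/b$ be the smaller diameter. They come from points at distance at least $\tau's$, and each lies within $O(\tau\ell_k/b)=O(\tau s/L)$ of its point. So they are more than $\tau s$ apart. Since the family was not blocked, each new ball is also more than $\tau\ell_k/L$ from its earlier balls.
\end{proof}

Let $w_0=0$ and $w_{m+1}=\theta'e^{w_m}$. As long as the minimum in \eqref{mu} is given by its first term, induction on $m$ shows that
\begin{equation}\label{grow}
T\mu_k\ge w_m\qquad\text{for }k\ge k_0+mT.
\end{equation}

Suppose that $\theta>1/e$, and take $\theta'>1/e$. Then $w_{m+1}\ge e\theta'w_m$, so $\mu_k=d\log b+1$ for some $k=O(T\log\Lambda)$. After that step there are no live cubes. Lifting to $\R^d$, we have proved that
\begin{equation}\label{cover}
\R^d\text{ is covered by $n$ sparse $\Z^d$-periodic families of balls of diameter at most }1.
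\end{equation}
Scale this cover down and take a cube $D\supset B$. Let $C_i$ be the concentric cube of twice the side, with those balls of the $i$th family that meet $D$ removed. These sets have no common point in $D$. Now replace $C_1$ by $D'\setminus\bigcup G$, where $G$ ranges over the balls of the first family that meet $B$ and $D'$ is a cube with $B\subset\operatorname{int}D'$ and $D'\subset D$. In any case $B\cap\bigcap_iC_i=\emptyset$. To make the full intersection empty, run the construction with $n-1$ sets, which does not change $\theta$, and add $C_n=D$. This proves (b).

Suppose that $0<\theta<1/e$, and fix $0<w'<w$. By induction $T\mu_k\le1$ for all $k$, so \eqref{grow} always holds. The $w_m$ increase to the least solution of $x=\theta'e^x$, so we can fix $\theta'$ and $m$ with $w_m>w'$. For a large fixed integer $a$, perform the steps $k<k_0+(m+a)T$. The live cubes that remain have volume at most $e^{-aw_m}$. The balls have total volume $O(1)$ and diameters at least $s=\tau^{-(m+a+2)}$.

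Identify the torus with the unit cube, and discard the balls with $\dist(G,\R^d\setminus U)\le\tau\diam G$. These lie within $O(1/b)$ of $\partial U$, so $V\le e^{-aw_m}+o(1)$. For $\lambda=w'/\Lambda$, the left side of \eqref{itcond} is at most
\[e^{w'(m+a+2+3d)}\big(e^{-aw_m}+o(1)\big),\]
which is less than $1$ when $a$, and then $\tau$, is large. Since $w/\Lambda\sim e^w\lambda_*$, this completes the proof of Theorem \ref{sharp}.\qed

\section{Application: patterns at every small scale}

\begin{proof}[Proof of the lower bound in Theorem \ref{patterns}]
If $C$ has no gaps, it has interior and there is nothing to prove. Otherwise let $g$ be the largest diameter of a gap, and let $B$ be a closed ball of diameter $\tau g$ centred at a point of such a gap. For small $t$, the sets $C-ta$ with $a\in A$ are $\tau$-admissible for $B$. Suppose that $\#A\le(1-\eps)\tau^d/(e\kappa_d\log\tau)$ and $\tau$ is large. Then Theorem \ref{main}(b) applies with $c=d-1/\log\tau$. Every point $x$ of the intersection has $x+tA\subset C$.
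\end{proof}

For the upper bound we have to fit the examples of Section \ref{secS} into a single set. Fix $\theta>1/e$, let $n$ be as in \eqref{cover}, and put $h_0=2d+1$ and $n'=n+2^dh_0$.

\begin{lemma}\label{obst}
Let $O_1,\dots,O_{n'}$ be compact sets, with no point in more than $h_0$ of them. Then any cube can be covered by $n'$ finite sparse families of arbitrarily small balls, such that $\dist(G,O_i)>\tau\diam G$ for every $G$ in the $i$th family.
\end{lemma}

\begin{proof}
By compactness there is a grid of mesh $h$ such that the $h$-neighbourhood of each grid cube meets at most $h_0$ of the $O_i$. Say that these indices are blocked at that cube. Colour the grid cubes with $2^d$ colours, so that cubes of the same colour are at least $h$ apart. Reserve $h_0$ of the indices above $n$ for each colour.

Scale the cover \eqref{cover} so that $(\tau+1)\diam G<h/2$ for all its balls. In each grid cube, transfer the balls centred there from each blocked family $i\le n$ to an unblocked index reserved for that colour. There are enough such indices to use a different one for each $i$. The resulting families have the required properties.
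\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{patterns}]
Let $A=\{a_1,\dots,a_{n'}\}$ have no $d+2$ points on a sphere; an arithmetic progression will do. We construct $C$ with $\tau(C)\ge\tau$ that contains no translate of $t_mA$, for a sequence $t_m\to0$. As in Keleti's construction \cite{K}, we treat the possible positions one at a time, at ever finer scales.

Start with a closed ball $D$. At every moment the current set is $D$ minus a finite family that is sparse in $D$. At stage $m$, choose $t=t_m<1/m$ so that $\diam(tA)$ is less than the distance between any two boundary spheres of the current set. Any translate of $tA$ then has at most $d+1$ points on these old spheres. Cover $D-ta_1$ by finitely many cubes $Q$ of diameter less than $\frac13t\sep A$, and treat them in turn. The balls removed during this stage, which we call new, will have diameter less than $t\sep A$. So each new sphere contains at most one point of any translate of $tA$.

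Before treating $Q$, enlarge the radii of the new balls removed so far very slightly, preserving sparseness. We can do this so that no translate of $tA$ meets $d+1$ new spheres. Indeed, for given centres $p_0,\dots,p_d$ and indices $i_0,\dots,i_d$, the radii must avoid the image of the Lipschitz map $x\mapsto(|x+ta_{i_k}-p_k|)_{k=0}^d$, which is a null set in $\R^{d+1}$.

Let $\Sigma$ be the boundary of the current set. No point lies in more than $2d+1$ of the sets $O_i=\Sigma-ta_i$. Cover $Q$ as in Lemma \ref{obst}, using only balls that meet $Q$. For $G$ in the $i$th family, the ball $G+ta_i$ is either inside the current set or disjoint from it. In the first case, remove it. The cubes $Q+ta_i$ are at positive distances from each other, so if the balls are small enough, the removed family remains sparse in $D$. Now no $x\in Q$ has $x+tA$ in the current set.

The set $C$ that remains after all the stages is as required. Hence $N_d(\tau)<n'$ for large $\tau$, and we let $\theta$ decrease to $1/e$.
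\end{proof}

\section{Application: long arithmetic progressions}

We look for $z=(x,y)$ with $x+ay\in C$ for all $a\in A$. Each pair consisting of a point of $A$ and a gap of $C$ forbids a strip in the $z$-plane. The examples of Section \ref{secS} work by concentrating small gaps where the larger ones have left room. In the plane, strips with different slopes cross, and we shall see that this keeps their local density almost constant at most points.

By a \emph{line} we mean a pair $p=(a,t)\in[0,1)\times\R$, and we put $u_z(p)=t-x-ay$. Fix a finite set $\mathcal P$ of lines. Let $e_z(\alpha,r)$ be the number of ordered pairs of distinct lines $p,p'\in\mathcal P$ with $|a-a'|\le\alpha$ and $|u_z(p)|,|u_z(p')|\le r$. Write $S(z,r)=z+[-r,r]^2$. For $N\in\{1,2,4,\dots\}$ and $L\ge N^2$, partition $[0,1)\times[-5L,5L)$ into $10N^2$ half-open \emph{$(N,L)$-boxes} $I\times J$, with $|I|=1/N$ and $|J|=L/N$.

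\begin{definition}
A point $z$ is \emph{$(N,L,q)$-good} if
\begin{enumerate}[(G1)]
\item $\#\{p\in\mathcal P:(a,u_z(p))\in I\times J\}\le q|I||J|$ for every $(N,L)$-box $I\times J$;
\item $\int_{S(z,2L)}e_{z'}\big(\frac1{10N},N^{1/10}\big)\,dz'\le N^{-1/2}L^2$.
\end{enumerate}
\end{definition}

The following proposition is proved in Appendix \ref{app}. From now on all implied constants are absolute.

\begin{proposition}\label{good}
Let $n\ge4$ and $N\ge n^{100}$ be powers of $2$, let $q\le1$, and let $z_0$ be $(N,L,q)$-good. Then the points of $S(z_0,L)$ that are not $(n,n^8,q+1/n)$-good form a set of area $O(n^{-3/10}L^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{AP}]
Let $\delta\le2^{-10}$ be a power of $2$, to be fixed at the end, and let $\delta_0=\delta/2$. We may assume that $\tau<\infty$, that $C$ has convex hull $[0,3]$, and that $A\subset[0,\frac12]$ has diameter $\frac12$. Then $A$ is $1/R$-separated, where $R=\delta\tau\ge2$. Let $Q_0=[0,1]\times[1,2]$. It suffices to find $(x,y)\in Q_0$ such that no $x+ay$ with $a\in A$ lies in a gap.

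Let $w$ be a power of $2$ such that $C$ has gaps with length in $(w/2,w]$. Then $w<3/\tau$, and the midpoints $t_G$ of these gaps are $\tau w/2$-separated. Let $\mathcal P_w$ consist of the lines $(a,t_G/w)$ with $a\in A$. We say that $z$ is good for $w$, with given parameters, if $z/w$ is good for $\mathcal P_w$.

\emph{Step 1: the largest scale.} Let $m^*=\min\{R,1/(\tau w)\}>\frac13$, and let $m\in\{1,2,4,\dots\}$ be least with $m\ge m^*$, so that $m\le3m^*$. Put
\[(N_0,L_0,q_0)=\big(m,\ m^2/(64\delta),\ 500\delta\big).\]
Then $L_0w\le9/64$. We claim that every $z\in Q_0$ is $(N_0,L_0,q_0)$-good for $w$.

For (G1) it suffices to show that at most $7$ pairs $(a,G)$ have $a$ in a given half-open interval of length $1/m$ and $t_G-x-ay$ in a given interval of length $mw/(64\delta)$. For (G2) we show that the integrand vanishes. So let $\frac12\le y'\le\frac52$, and suppose that $(a,G)$ and $(a',G')$ satisfy
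\[|a-a'|\le\frac1{10m},\qquad|t_G-t_{G'}-(a-a')y'|\le2mw.\]
We must show that the two pairs coincide.

Suppose first that $m^*=R$, so that $mw\le3\delta\tau w$. In (G1) there is at most one $a$, and then at most one $G$. In (G2) we get $a=a'$, and then $G=G'$.

Suppose next that $m^*=1/(\tau w)$, so that $mw\le3\delta/R\le3\delta\tau w$. In (G1) each $G$ occurs with at most one $a$. The midpoints lie in an interval of length $3\tau w$, so there are at most $7$ of them. In (G2) we get $|t_G-t_{G'}|\le\tau w/4+6\delta\tau w$, so $G=G'$. Then $|a-a'|\le12\delta/R$, so $a=a'$. This proves the claim.

\emph{Step 2: the smaller scales.} While $N_j\ge\delta^{-100}$, let $N_{j+1}$ be the largest power of $2$ with $N_{j+1}^{100}\le N_j$, and put $L_{j+1}=N_{j+1}^8$ and $q_{j+1}=q_j+1/N_{j+1}$. This process stops at some index $j^*\ge0$, depending on $w$. The $L_j$ are distinct powers of $2$, all at least $1/(64\delta)$, and $q_j\le502\delta$.

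Let $Q$ be a dyadic subsquare of $Q_0$ of side $L_jw$ that contains an $(N_j,L_j,q_j)$-good point for $w$. We \emph{reject} some of its dyadic subsquares.
\begin{itemize}
\item If $j<j^*$, reject those of side $L_{j+1}w$ that contain no $(N_{j+1},L_{j+1},q_{j+1})$-good point for $w$. By Proposition \ref{good}, they fill a proportion $O(N_{j+1}^{-3/10})$ of $Q$. Here $L_j\le N_j^8<(2N_{j+1})^{800}$.
\item If $j=j^*$, reject those of side $w$ that meet a strip $|t_G-x-ay|\le w$ belonging to a line of $\mathcal P_w$. By (G1), at most $10q_jL_j$ of these strips meet $Q$. So the rejected squares fill a proportion $O(\delta)$ of $Q$. Here $L_j\le\delta^{-800}$.
\end{itemize}
Put $\lambda=10^{-4}$. In both cases the proportion is $O(L_j^{-2\lambda})$, and the rejected squares $F$ have side at least $\ell(Q)/L_j$. Therefore
\[\sum_F\ell(F)^{2-\lambda}=O(L_j^{-\lambda})\,\ell(Q)^{2-\lambda}.\]

\emph{Step 3: conclusion.} Let $\A(Q)$ consist of the squares rejected in $Q$, for all $w$ and $j$ with $L_jw=\ell(Q)$. For fixed $Q$, the value of $L_j$ determines $w$ and $j$. Summing a geometric series gives
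\[\sum_{F\in\A(Q)}\ell(F)^{2-\lambda}=O(\delta^\lambda)\,\ell(Q)^{2-\lambda}.\]
Fix $\delta$ so small that this is at most $(2^\lambda-1)\ell(Q)^{2-\lambda}$. Lemma \ref{tree}, with $d=b=2$, $c=2-\lambda$ and $\A_*=\emptyset$, gives a free sequence of squares.

Fix $w$. By Step 1 and induction on $j$, the square of side $L_jw$ in this sequence contains an $(N_j,L_j,q_j)$-good point for $w$, for every $j\le j^*$. Hence the square of side $w$ meets no strip of $\mathcal P_w$. This holds for all $w$, so the limit $(x,y)$ satisfies $x+yA\subset C$, with $y\ge1$. The statement about $M_\eps$ follows, using the upper bound in \eqref{BFSb}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{good}}\label{app}

The count of crossing pairs below is the one in C\'ordoba's $L^2$ argument for the Kakeya maximal function \cite{Co}. We combine it with a variance estimate that loses no constant factor in $q$.

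After a translation we may assume that $z_0=0$. Put $W=S(0,2L)$ and $\ell=n^8$, and note that $5\ell\le N^{1/10}$ and $2\ell\le L$. Only lines with $|u_z(p)|\le N^{1/10}$ for some $z\in W$ will matter, and these have $|t|<5L$. So we may discard all lines outside the $(N,L)$-boxes. By (G1), at most $10L$ lines remain.

\subsection*{Counting pairs}
We claim that for $0<\alpha\le1$ and $r\le N^{1/10}$,
\begin{equation}\label{pairs}
\int_We_z(\alpha,r)\,dz=O\big((N^{-1/2}+\alpha r^2)L^2\big).
\end{equation}
Pairs with $|a-a'|\le\frac1{10N}$ are controlled by (G2). Consider the pairs with $\gamma/2<|a-a'|\le\gamma$, where $\gamma=2^{-i}\alpha\ge\frac1{10N}$. The set of $z$ with $|u_z(p)|,|u_z(p')|\le r$ has area at most $8r^2/\gamma$. It meets $W$ only if $|t-t'|\le2r+2\gamma L=O(\gamma L)$. For given $p$, this confines $p'$ to $O(\gamma^2N^2)$ boxes, which contain $O(\gamma^2L)$ lines. So these pairs contribute $O(\gamma r^2L^2)$. Summing over $\gamma$ gives \eqref{pairs}.

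\subsection*{Condition (G2)}
By Fubini's theorem and \eqref{pairs},
\[\int_{S(0,L)}\int_{S(z,2\ell)}e_{z'}\Big(\frac1{10n},n^{1/10}\Big)\,dz'\,dz=O(n^{-4/5}\ell^2L^2).\]
By Markov's inequality, the inner integral exceeds $n^{-1/2}\ell^2$ only on a set of area $O(n^{-3/10}L^2)$.

\subsection*{Condition (G1)}
Fix an $(n,\ell)$-box $I\times J$, so that $|I|=1/n$ and $|J|=n^7$. Let $f_z(p)=1$ if $(a,u_z(p))\in I\times J$, and $f_z(p)=0$ otherwise. Let $\nu$ be counting measure on $\mathcal P$. Let $\bar\nu$ be obtained by spreading the mass of $\nu$ uniformly over each $(N,L)$-box, so that $\bar\nu$ has density at most $q$. The signed measure $\sigma=\nu-\bar\nu$ gives each $(N,L)$-box mass $0$, and has total variation at most $20L$. We have
\begin{equation}\label{XY}
\int f_z\,d\nu\le q|I||J|+Y(z),\qquad Y(z):=\int f_z\,d\sigma.
\end{equation}
Choose a smooth function $\psi$ with $1_{S(0,L)}\le\psi\le1_W$ and $|\nabla\psi|=O(1/L)$. Then
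\[\int\psi Y^2\,dz=\iint K(p,p')\,d\sigma(p)\,d\sigma(p'),\qquad K(p,p'):=\int\psi(z)f_z(p)f_z(p')\,dz.\]
Since $n$ divides $N$, the slope interval of each $(N,L)$-box lies inside $I$ or is disjoint from it, and only the first kind contributes. Put $\phi=N^{-1/4}\le n^{-25}$. Call two such boxes \emph{far} if their slope intervals are at distance at least $\phi$, and \emph{near} otherwise.

Let $p$ and $p'$ lie in far boxes. A change of variables gives
\[K(p,p')=\frac1{|a-a'|}\int_J\int_J\psi(\zeta)\,du\,du',\]
where $\zeta$ is the point with $u_\zeta(p)=u$ and $u_\zeta(p')=u'$. When $\zeta\in W$, we have $|\partial_t\zeta|=O(1/\phi)$ and $|\partial_a\zeta|=O(L/\phi)$. Hence
\[|\partial_tK|=O(|J|^2\phi^{-2}/L),\qquad|\partial_aK|=O(|J|^2\phi^{-2}).\]
So as $p$ ranges over its box, $K(p,p')$ varies by $O(|J|^2\phi^{-2}/N)=O(1)$. Each box has $\sigma$-mass $0$, so the far pairs contribute $O(L^2)$ in total.

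For near pairs we have $|a-a'|\le3\phi$. We use $K\ge0$ and $\sigma\otimes\sigma\le\nu\otimes\nu+\bar\nu\otimes\bar\nu$.
\begin{itemize}
\item The diagonal of $\nu\otimes\nu$ contributes at most $10L\cdot4L|J|$.
\item The rest of $\nu\otimes\nu$ contributes at most $\int_We_z(3\phi,5\ell)\,dz$, which is $O(L^2)$ by \eqref{pairs}.
\item The measure $\bar\nu\otimes\bar\nu$ contributes $O(\phi|J|^2L^2)=O(L^2)$.
\end{itemize}
Altogether $\int\psi Y^2\,dz=O(n^7L^2)$.

By \eqref{XY}, the bound $(q+1/n)|I||J|$ can fail at $z$ only if $Y(z)>n^5$. By Chebyshev's inequality, this happens on a subset of $S(0,L)$ of area $O(n^{-3}L^2)$. There are $10n^2$ choices of $I\times J$, so (G1) fails on a set of area $O(L^2/n)$. This completes the proof.\qed

\end{document}
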